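\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\F{{\mathcal F}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Exact synthesis of anisotropic Gaussian fields]{Exact synthesis of anisotropic Gaussian fields in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a Gaussian field which is stationary, or has stationary increments, can be simulated exactly on a $d$-dimensional grid of $n$ points in $O(n\log n+n\log^d\kappa)$ operations per realization, after a preparation in $O(n\log n+n\log^{2d}\kappa)$ operations. Here $\kappa$ is a condition number. No smoothness, decay or isotropy of the covariance is assumed. The method replaces the independent Fourier coefficients of circulant embedding by coefficients which are correlated over a short range. We deduce that every anisotropic fractional Brownian field can be simulated exactly in $O(n\log^d n)$ operations per realization, and in $O(n\log n)$ operations in all when its anisotropic index is H\"older continuous or is a step function. Finally, we prove that no circulant embedding can achieve these bounds.
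\end{abstract}

\maketitle

\section*{Introduction}

The fractional Brownian motion of Mandelbrot and Van Ness \cite{MVN} is easy to simulate. The covariance matrix of $n$ consecutive increments is a corner of a nonnegative definite circulant matrix of size about $2n$. Hence a fast Fourier transform (FFT) of independent Gaussian variables produces, in $O(n\log n)$ operations, a vector which has exactly the required law \cite{DH,Perrin}. This is the circulant embedding method.

\medskip

We are concerned with the same task for images and volumes. Our main examples are the Gaussian fields with stationary increments
\begin{equation}\label{spectral}
X(t)=\int_{\R^d}\left(e^{-it\cdot\xi}-1\right)f(\xi)^{1/2}\,W(d\xi),\qquad t\in\R^d,
\end{equation}
where $W$ is a Hermitian complex Brownian measure and the spectral density $f$ is even and nonnegative, with $\int\min(1,|\xi|^2)f(\xi)d\xi<\infty$. The anisotropic fractional Brownian fields of Bonami and Estrade \cite{BE} correspond to
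\begin{equation}\label{density}
f(\xi)=\tau(\theta)\,|\xi|^{-2h(\theta)-d},\qquad \theta=\xi/|\xi|.
\end{equation}
The function $h$, with values in $(0,1)$, is the anisotropic index, and $\tau\ge0$ is a weight. The basic model has $\tau=1$.

Bierm\'e and Richard \cite{BR} estimated $h$ from Radon transforms of the field. To assess their estimator they needed realizations with a known index. They noted that the fast and exact method of Stein \cite{Stein} for isotropic surfaces does not carry over to \eqref{density}, and they discretized \eqref{spectral} instead. The effect is visible in their tables. For the isotropic field of index $0.2$, the same estimator has bias $-0.239$ on exact realizations and $+0.156$ on approximate ones. The turning-band method designed later for these fields \cite{BMR} is also approximate, and the exact method of \cite{BL} concerns a special family of planar operator scaling fields. To our knowledge, no fast and exact method was known for the fields \eqref{density}, even for the two-valued indices used in \cite{BR}.

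\medskip

The difficulty is not specific to this model. Circulant embedding makes sense in any dimension \cite{WC,DN}, but it requires the covariance to be the restriction of a periodic one. A large enough period exists when the covariance is summable and its spectral density on the lattice is positive \cite{WC}. Bounds on the period have been obtained family by family: for isotropic models under conditions on the radial profile in \cite{Stein,Gneiting}, and for Mat\'ern and related covariances in \cite{GKNSS,BCM,BGNS}. In other cases one may search numerically for a periodic extension \cite{HKP}, with no guarantee of success, or accept an error in the covariance \cite{KS}. Among the other approximate methods, Krylov iterations \cite{CS} have a cost which grows like a power of the condition number unless a good preconditioner is known, and hierarchical matrices \cite{FKS} require a covariance which is smooth off the diagonal. The Cholesky factorization is general and exact, but it costs $n^2$ operations per realization.

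\medskip

In this paper we give a method which is general, exact and fast. Our main result, Theorem \ref{main}, applies to any Gaussian field on $\Z^d$ which is stationary or has stationary increments. From $O(n)$ values of the variogram, it produces exact realizations on a cube of $n$ points in
$$O\left(n\log n+n\log^d\kappa\right)$$
operations each, after a preparation in $O(n\log n+n\log^{2d}\kappa)$ operations. The constants do not depend on the field. In the stationary case $\kappa$ is at most a constant times the ratio of the variance to the smallest eigenvalue of the covariance matrix on the doubled cube. Thus the cost is near-linear for all polynomially conditioned problems.

For the fields \eqref{density} we obtain $O(n\log^dn)$ operations per realization, with $h$ and $\tau$ merely measurable. The cost drops to $O(n\log n)$, preparation included, under a mild condition which allows jumps of $h$. We also show that one has to leave the class of periodic embeddings to get these bounds. For the anisotropic fields simulated in \cite{BR} there is no periodic embedding of size $O(n)$, and for some other indices there is none of size $n^{1+o(1)}$.

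The idea is to keep the negative eigenvalues of the circulant matrix. This matrix is still positive on vectors supported in a sub-cube of the torus. We show that this local positivity survives, up to an exponentially small error, when the spectrum is cut into small overlapping pieces. After multiplication by a window which is a trigonometric polynomial, each piece becomes a small and almost nonnegative matrix in the Fourier basis. We make it positive by adding white noise. The noise is taken out of the field beforehand, so that no error remains.

Several ingredients are borrowed. Dividing by a window after an FFT is the basic device of the nonuniform FFT \cite{DR}. Localizing in space and frequency to gain positivity is in the spirit of \cite{CF}. Sampling by summing independent local contributions is used for finite element white noise in \cite{Croci}, and smooth truncations of the covariance are used in \cite{BCM,BGNS}. Our results are bounds on arithmetic complexity. The constants given by the proofs are large, and we report no numerical experiments.

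\medskip

Section \ref{lattice} contains the construction and its analysis for a general field on the lattice. In Section \ref{afbf} we bound $\kappa$ in terms of the spectral density and apply the result to anisotropic fractional Brownian fields. The lower bounds for periodic embeddings are proved in Section \ref{periodic}.

\section{Exact synthesis for a field on the lattice}\label{lattice}

Let $X=\{X_k;k\in\Z^d\}$ be a zero mean real Gaussian field with stationary increments, and let $v(u)=\E(X_{k+u}-X_k)^2$ be its variogram. We want to simulate $X$ on
$$Q_N=\{0,\ldots,N-1\}^d,\qquad N\ge2,\qquad n=N^d.$$
We treat two cases together:
\begin{center}
(S) $X$ is stationary;\qquad\qquad (I) $X_0=0$.
\end{center}
We say that $\eta>0$ is a {\it floor} if
\begin{equation}\label{floor}
\Var\Big(\sum_{k\in Q_{2N}}a_kX_k\Big)\ge\eta\sum_{k\in Q_{2N}}a_k^2
\end{equation}
for all real $(a_k)$ in case (S), and for all real $(a_k)$ with zero sum in case (I).

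Let $\nabla_i$ be the forward difference in the $i$th coordinate, and put $s_j=\sum_{i=1}^d\E(\nabla_i^jX)_0^2$ for $j\ge1$. We fix an integer $q\ge1$ and define
\begin{equation}\label{kappa}
s=s_q+N^{2-2q}s_1+N^{-2q}\,\E X_0^2,\qquad\kappa=2+s/\eta .
\end{equation}
The reader may take $q=1$. Then $s\le(8d+1)\E X_0^2$ in case (S), and $s=2s_1$ in case (I). Larger values of $q$ give a smaller $\kappa$ for smooth fields.

We count as one operation an arithmetic operation on real numbers, a comparison, the evaluation of an elementary function, or the draw of a standard Gaussian variable. As for circulant embedding, values of the variogram are the input, and their computation is not counted. In this section the constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $d$ and $q$.

\medskip

We first set up the construction for $N\ge16$. Let $M$ be the power of two with $8N\le M<16N$, and let $r=\lfloor N/8\rfloor$, so that $r/M\ge1/256$. We work on the torus $G=(\Z/M\Z)^d$, with the norm $\|\cdot\|$ of $\ell^2(G)$ and the unitary Fourier transform
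$$\F x(m)=M^{-d/2}\sum_{k\in G}x(k)e^{-2i\pi m\cdot k/M}.$$
To a real function $g$ on $G$ we associate the circulant matrix $\Gamma_g=\F^*\diag(g)\F$, whose norm is $\max|g|$. A {\it cube of side $L$} is a translate of $Q_L$ in $G$. For $\delta\ge0$, we say that $g$ is {\it $(L,\delta)$-positive} if
$$\langle\Gamma_gx,x\rangle\ge-\delta\|x\|^2$$
for every complex vector $x$ supported in a cube of side $L$. By translation invariance, it is enough to check this on $Q_L$. Such a function may well take large negative values.

All our windows come from one kernel. Let $B_p=\{-p,\ldots,p\}^d$. For $1\le p<M/2$, let $K_p$ be the probability on $G$ proportional to $\prod_{i=1}^d\cos^{2p}(\pi k_i/M)$. The mean of $\cos^{2p}(\pi k_i/M)$ over a period is $4^{-p}\binom{2p}{p}\ge1/(2\sqrt p)$, and $\cos^2t\le e^{-t^2}$ for $|t|\le\pi/2$. Therefore
\begin{equation}\label{tail}
\sum_{k\notin B_r}K_p(k)\le\eps_p,\qquad\mbox{where }\ \eps_p=2d\sqrt p\,e^{-\pi^2pr^2/M^2}\le Ce^{-cp}.
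\end{equation}
We call $p$ {\it admissible} if it is a power of two and $8p\le M$. For such a $p$, since $K_p^2$ is proportional to $K_{2p}$ and $\eps_{2p}\le\eps_p^2$, we also have
\begin{equation}\label{tail2}
\|K_p\one_{G\smallsetminus B_r}\|\le\eps_p\|K_p\|.
\end{equation}
The transform $\F K_p$ is supported in $B_p$, and $b_p=|\F K_p|^2/\|K_p\|^2$ is a probability on $B_p$. Our frequency windows and our space window are
$$\chi_{p,S}=\one_S*b_p\quad(S\subset G),\qquad\qquad\psi_p=\one_{Q_N+B_r}*K_p.$$
They take values in $[0,1]$, and the $\chi_{p,S}$ sum to $1$ when $S$ runs through a partition of $G$. The transform $\F\psi_p$ is supported in $B_p$. By \eqref{tail},
\begin{equation}\label{psi}
\psi_p\ge1-\eps_p\ \mbox{ on }Q_N,\qquad\psi_p\le\eps_p\ \mbox{ outside }Q_N+B_{2r}.
\end{equation}
We write $\Psi_p=\diag(\psi_p)$. The frequency windows almost preserve local positivity, and the space window turns it into almost global positivity.

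\begin{Lem}\label{local}
Let $p$ be admissible and let $g$ be a real function on $G$ with $|g|\le\Lambda$.
\begin{itemize}
\item[(i)] If $g$ is $(L+2r,\delta)$-positive, then $\chi_{p,S}\,g$ is $(L,\delta+2\Lambda\eps_p)$-positive for every $S\subset G$.
\item[(ii)] If $g$ is $(N+4r,\delta)$-positive, then all the eigenvalues of $\Psi_p\Gamma_g\Psi_p$ are at least $-(\delta+2\Lambda\eps_p)$.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $g$ is $(L',\delta)$-positive and that $y=y'+y''$, with $y'$ supported in a cube of side $L'$. Writing $\langle\Gamma_gy,y\rangle=\langle\Gamma_gy',y'\rangle+\langle\Gamma_gy'',y\rangle+\langle\Gamma_gy',y''\rangle$, we get
\begin{equation}\label{split}
\langle\Gamma_gy,y\rangle\ge-\delta\|y'\|^2-\Lambda\|y''\|\left(\|y\|+\|y'\|\right).
\end{equation}

(i) Let $x$ be supported in a cube of side $L$. For a kernel $K$ on $G$ and $j\in G$, put $K^{(j)}(k)=e^{2i\pi j\cdot k/M}K(k)$ and
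$$y_j(K)=\frac{K^{(j)}*x}{M^{d/2}\|K_p\|},\qquad\mbox{so that}\qquad\F y_j(K)(m)=\frac{\F K(m-j)}{\|K_p\|}\,\F x(m).$$
By the Parseval identity, $\sum_{j\in G}\|y_j(K)\|^2=\|K\|^2\|x\|^2/\|K_p\|^2$. Let $y_j$, $y_j'$ and $y_j''$ correspond to the kernels $K_p$, $K_p\one_{B_r}$ and $K_p\one_{G\smallsetminus B_r}$. Then $y_j=y_j'+y_j''$, the vector $y_j'$ is supported in a cube of side $L+2r$, and by \eqref{tail2},
$$\sum_{j\in G}\|y_j'\|^2\le\sum_{j\in G}\|y_j\|^2=\|x\|^2,\qquad\sum_{j\in G}\|y_j''\|^2\le\eps_p^2\|x\|^2.$$
Moreover,
$$\langle\Gamma_{\chi_{p,S}g}\,x,x\rangle=\sum_{j\in S}\sum_{m\in G}g(m)b_p(m-j)|\F x(m)|^2=\sum_{j\in S}\langle\Gamma_gy_j,y_j\rangle.$$
We conclude by \eqref{split} and the Cauchy--Schwarz inequality.

(ii) Let $x$ be any vector, let $y=\Psi_px$, and let $y'$ be the restriction of $y$ to $Q_N+B_{2r}$, which is a cube of side $N+4r$. Then $\|y'\|\le\|y\|\le\|x\|$, and $\|y-y'\|\le\eps_p\|x\|$ by \eqref{psi}. The claim follows from \eqref{split}.
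\end{proof}

We now describe the basic algorithm. For an admissible $p$, we partition $G$ into the cubes $4pj+Q_{4p}$, which we call {\it $p$-cells}. For each cell $S$, the set $S^+=S+B_{2p}$ is a cube of side $8p$. Every point of $G$ belongs to $S^+$ for exactly $2^d$ cells $S$.

A {\it standard complex} vector has independent entries $(\zeta_1+i\zeta_2)/\sqrt2$, where $\zeta_1,\zeta_2$ are independent standard Gaussian variables. A {\it circular} Gaussian vector is a complex linear image $U$ of such a vector, and its covariance is $\E\,UU^*$. Since $\E\,UU^T=0$, if this covariance is real then it is also the covariance of $\sqrt2\,\Re U$.

\begin{Prop}\label{basic}
Let $g$ be $(N+6r,\delta)$-positive with $|g|\le\Lambda$, and let $\sigma>0$. Let $p$ be admissible, with
\begin{equation}\label{condition}
\eps_p\le1/2\qquad\mbox{and}\qquad\delta+4\Lambda\eps_p<2^{-d-2}\sigma.
\end{equation}
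Let $J$ be the number of $p$-cells $S$ such that $\chi_{p,S}\,g$ is not identically zero. Then, after a preparation in $O(n\log n+Jp^{3d})$ operations, one can draw in $O(n\log n+Jp^{2d})$ operations a circular Gaussian vector whose covariance is exactly the restriction of $\Gamma_g+\sigma I$ to $Q_N$. Each draw uses $O(n)$ Gaussian variables.
\end{Prop}

\begin{proof}
The Hermitian matrix $T=\F\Psi_p\F^*$ has entries $M^{-d/2}\F\psi_p(m-m')$, which vanish unless $m-m'\in B_p$. For each cell $S$, put
$$H_S=T\diag(\chi_{p,S}\,g)\,T+2^{-d-2}\sigma\diag(\one_{S^+}).$$
Since $\chi_{p,S}$ is supported in $S+B_p$, the entries of $H_S$ vanish outside $S^+\times S^+$. The first term equals $\F\Psi_p\Gamma_{\chi_{p,S}g}\Psi_p\F^*$. By the two parts of Lemma \ref{local}, applied one after the other, its eigenvalues are at least $-(\delta+4\Lambda\eps_p)$. So \eqref{condition} shows that $H_S$ is positive definite on $S^+$. Let $H_S=R_SR_S^*$ be its Cholesky factorization, of size $(8p)^d$.

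Draw independent standard complex vectors $\zeta_S$, indexed by the sets $S^+$, and $\zeta$, indexed by $Q_N$. Extend each $R_S\zeta_S$ by zero to $G$, and set
\begin{equation}\label{algo}
V=\F^*\Big(\sum_SR_S\zeta_S\Big),\qquad U_k=\frac{V_k}{\psi_p(k)}+\Big(\sigma-\frac{\sigma}{4\psi_p(k)^2}\Big)^{1/2}\zeta_k\quad(k\in Q_N).
\end{equation}
This makes sense because $\psi_p\ge1/2$ on $Q_N$. Since $\sum_S\chi_{p,S}=1$ and $\sum_S\one_{S^+}=2^d$,
$$\E\,VV^*=\F^*\Big(\sum_SH_S\Big)\F=\Psi_p\Gamma_g\Psi_p+\frac\sigma4I.$$
Hence $\E\,U_k\overline{U_l}=\Gamma_g(k,l)+\sigma\one_{k=l}$ for $k,l\in Q_N$.

Let us count the operations. The $\chi_{p,S}$ are translates of a single function. This function, $\psi_p$ and $\F\psi_p$ are computed by FFT, and the $J$ cells of the statement are then found in $O(n)$ operations. For each of them, forming and factoring $H_S$ costs $O(p^{3d})$, and applying $R_S$ costs $O(p^{2d})$. For the other cells $R_S$ is a multiple of the identity, and their total cost is $O(n)$. One FFT completes each draw. The number of complex Gaussian variables is $2^dM^d+n$.
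\end{proof}

In order to apply this to $X$, we need a circulant matrix which agrees with the variogram on $Q_{2N}$. We choose it so that few of its eigenvalues are large. Let $D=d+2q+1$. Fix an even piecewise polynomial function $\omega$ of class ${\mathcal C}^D$ on $\R$, equal to $1$ on $[-2,2]$ and to $0$ outside $(-4,4)$. Put $w(u)=\prod_i\omega(u_i/N)$ and
$$\lambda_v(m)=-\frac12\sum_{u\in\Z^d}w(u)v(u)e^{-i\theta_m\cdot u},\qquad\theta_m=\frac{2\pi m}{M},\quad m\in G.$$
This function is real, and one FFT computes it. Since $M\ge8N$, Fourier inversion gives
\begin{equation}\label{agree}
\Gamma_{\lambda_v}(k,l)=-\tfrac12v(k-l)\qquad\mbox{for }k,l\in Q_{2N}.
\end{equation}
For a point $\theta$ of $(\R/2\pi\Z)^d$, we write $|\theta|$ for its distance to $0$.

\begin{Prop}\label{mass}
For every variogram $v$,
\begin{equation}\label{massbound}
\sum_{m\in G}|\theta_m|^{2q}\,|\lambda_v(m)|\le Cn\left(s_q+N^{2-2q}s_1\right).
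\end{equation}
\end{Prop}

\begin{proof}
Let $\widehat w(\theta)=\sum_uw(u)e^{-i\theta\cdot u}$. Summing by parts $D$ times in the largest coordinate of $\theta$, we find
$$|\partial^\alpha\widehat w(\theta)|\le CN^{d+|\alpha|}(1+N|\theta|)^{-D}\qquad\mbox{for }|\alpha|\le2.$$
For any $\xi$ we have $|\theta_m|\le(|\xi|+1/N)(1+N|\theta_m-\xi|)$ and $\sum_m(1+N|\theta_m-\xi|)^{-d-1}\le C$. Therefore
\begin{equation}\label{what}
\sum_{m\in G}|\theta_m|^{2q}\,|\partial^\alpha\widehat w(\theta_m-\xi)|\le CnN^{|\alpha|}\left(|\xi|+1/N\right)^{2q}.
\end{equation}

Consider first $v(u)=2-2\cos(u\cdot\xi)$ with $\xi\in[-\pi,\pi]^d$. Then $s_j=\sum_i(2-2\cos\xi_i)^j\ge c|\xi|^{2j}$ for $j\in\{1,q\}$, and
$$\lambda_v(m)=\tfrac12\widehat w(\theta_m-\xi)+\tfrac12\widehat w(\theta_m+\xi)-\widehat w(\theta_m).$$
If $|\xi|\ge1/N$, then \eqref{what} with $\alpha=0$ bounds the left side of \eqref{massbound} by $Cn|\xi|^{2q}$. If $|\xi|<1/N$, we use the Taylor formula with integral remainder, and \eqref{what} with $|\alpha|=2$ at the points $t\xi$, $|t|\le1$. This gives the bound $CnN^{2-2q}|\xi|^2$. So \eqref{massbound} holds for these variograms.

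Now the left side of \eqref{massbound} is a seminorm in $v$, the right side is linear in $v$, and both involve finitely many values of $v$. Hence the inequality passes to positive mixtures and to pointwise limits. For any variogram, $e^{-tv}$ is positive definite, since $e^{-tv(k-l)}=\E\exp(i\sqrt{2t}(X_k-X_l))$. By the Herglotz theorem, $(1-e^{-tv})/t$ is then a positive mixture of the variograms above. It tends to $v$ as $t\to0$, which ends the proof.
\end{proof}

We come to our main result.

\begin{Th}\label{main}
Let $X$ be a zero mean Gaussian field on $\Z^d$ with stationary increments, in case {\rm(S)} or {\rm(I)}. Let $\eta$ be a floor and let $\kappa$ be given by \eqref{kappa}. There is an algorithm which, given $\eta$, $\E X_0^2$ and the values $v(u)$ for $|u|_\infty<4N$, performs a deterministic preparation in
$$O\left(n\log n+n\log^{2d}\kappa\right)$$
operations, and then produces independent vectors with exactly the law of $\{X_k;k\in Q_N\}$ in
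$$O\left(n\log n+n\log^{d}\kappa\right)$$
operations each. Each vector is a fixed linear function of $O(n)$ independent standard Gaussian variables. The constants depend only on $d$ and $q$.
\end{Th}

\begin{proof}
Let $C_0$ be a large constant. If $N\le C_0\log\kappa$, the ordinary Cholesky method is sufficient, since then $n^3\le Cn\log^{2d}\kappa$ and $n^2\le Cn\log^d\kappa$. So we assume $N>C_0\log\kappa$. In particular $N\ge16$.

\smallskip

{\it Step 1: a locally positive spectrum.} Let $\Sigma$ be the matrix $(-\frac12v(k-l))$ on $Q_{2N}$. We claim that there is an explicit $c_0$, with $0\le c_0\le\eta(N\kappa)^C$, such that
\begin{equation}\label{czero}
x^T\Sigma x+c_0\Big(\sum_kx_k\Big)^2\ge\frac\eta2\|x\|^2\qquad\mbox{for all real $x$ on }Q_{2N}.
\end{equation}
In case (S) we take $c_0=\E X_0^2\le N^{2q}s$. The left side is then the variance of $\sum x_kX_k$.

In case (I), the triangle inequality gives $v(u)\le|u|^2s_1$. So the norm of $\Sigma$ is at most $\gamma=d(2N)^{d+2}s_1$, where $s_1\le N^{2q-2}s$. Write $x=y+te$, where $e$ is the constant vector of norm one and $y$ has zero sum. Then $y^T\Sigma y=\Var(\sum y_kX_k)\ge\eta\|y\|^2$, and
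$$x^T\Sigma x\ge\eta\|y\|^2-2\gamma|t|\,\|y\|-\gamma t^2\ge\frac\eta2\|y\|^2-\Big(\gamma+\frac{2\gamma^2}\eta\Big)t^2.$$
Since $(\sum x_k)^2\ge t^2$, we can take $c_0=\eta+\gamma+2\gamma^2/\eta$.

In both cases we set
$$\lambda=\lambda_v+c_0M^d\one_{\{0\}},\qquad g=\lambda-\eta/2,\qquad\Lambda=\max|g|.$$
By \eqref{agree}, $\Gamma_\lambda(k,l)=c_0-\frac12v(k-l)$ on $Q_{2N}$. This matrix is real and symmetric, so \eqref{czero} shows that $g$ is $(2N,0)$-positive. The bounds on $v$ and $c_0$ give $\Lambda\le\eta(N\kappa)^C$.

\smallskip

{\it Step 2: two window sizes.} We use large cells only near the few frequencies where $\lambda$ is large. Let $P$ be the smallest power of two with $(\Lambda+\eta)\eps_P\le2^{-d-7}\eta$. Put $A=\eta\kappa P^{3d+6q}$, and let $p$ be the smallest power of two with $(A+\eta)\eps_p\le2^{-d-7}\eta$. By \eqref{tail},
\begin{equation}\label{sizes}
P\le C(\log\kappa+\log N),\qquad p\le C(\log\kappa+\log\log N).
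\end{equation}
Both are therefore admissible if $C_0$ is large enough.

Let $E=\{m\in G;\ |\lambda(m)|>A\}$. There are at most $C(1+nP^{-3d})$ frequencies with $|\theta_m|\le P^{-3}$. By Proposition \ref{mass}, the number of the other points of $E$ is at most $CnsP^{6q}/A\le CnP^{-3d}$. Hence
\begin{equation}\label{few}
\#E\le C\left(1+nP^{-3d}\right).
\end{equation}
Let $E'=E+B_P$, and write $g=g_1+g_2$ with
$$g_1=\chi_{P,E'}\,g,\qquad g_2=\chi_{P,G\smallsetminus E'}\,g.$$
These functions are computed with a bounded number of FFTs. Since $N+8r\le2N$, Lemma \ref{local} (i) shows that both are $(N+6r,\delta)$-positive, with $\delta=2\Lambda\eps_P\le2^{-d-6}\eta$. The function $g_1$ is bounded by $\Lambda$ and is supported in $E+B_{2P}$. The function $g_2$ vanishes on $E$, so that $|g_2|\le A+\eta$.

\smallskip

{\it Step 3: synthesis.} We apply Proposition \ref{basic} with $\sigma=\eta/4$, to $g_1$ with the size $P$ and to $g_2$ with the size $p$. Condition \eqref{condition} holds in both cases, because
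$$2^{-d-6}\eta+4\cdot2^{-d-7}\eta<2^{-d-4}\eta.$$
Let $U^1$ and $U^2$ be the two vectors obtained, drawn independently. The covariance of $U^1+U^2$ is the restriction to $Q_N$ of
$$\Gamma_{g_1}+\Gamma_{g_2}+\frac\eta2I=\Gamma_\lambda.$$
So $Y=\sqrt2\,\Re(U^1+U^2)$ has covariance $c_0-\frac12v(k-l)$. In case (S) this is the covariance of $X$, and we return $Y$. In case (I) we return $(Y_k-Y_0)$, whose covariance $\frac12(v(k)+v(l)-v(k-l))$ is that of $X$.

\smallskip

{\it Step 4: cost.} A $P$-cell which counts for $g_1$ meets $E+B_{3P}$, so there are at most $3^d\,\#E$ such cells. For $g_2$ there are at most $(M/4p)^d$ cells. By \eqref{few}, the preparation costs $O(n\log n+P^{3d}+np^{2d})$, and each draw costs $O(n\log n+P^{2d}+np^d)$. Since $\log^d\kappa\le n$, it follows from \eqref{sizes} that, for $j=1,2$,
$$P^{(j+1)d}+np^{jd}\le C\left(n\log n+n\log^{jd}\kappa\right).$$
This completes the proof.
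\end{proof}

Let us point out that $\eta$ need not be known. The inequality \eqref{floor} serves only to guarantee that the Cholesky factorizations exist. Whenever they do exist, the output has the right law. One may thus run the preparation with the trial values of $\eta$ for which $\log\kappa=2^j(1+\log n)^{1/(2d)}$, for $j=0,1,\ldots$, until it succeeds. The bounds on the costs of these trials grow geometrically. So the theorem remains true when $\eta$ is the best floor and is not part of the input.

Even without a floor, the theorem applies to any stationary field of variance $1$ after the addition of an independent white noise of variance $\epsilon^2\le1/4$. Each realization then costs $O(n\log n+n\log^d(1/\epsilon))$. For a fixed field on growing cubes, the following conditions make this addition unnecessary.

\begin{Prop}\label{fixed}
Let $X$ be a zero mean stationary Gaussian field on $\Z^d$, and let $f$ be the density of the absolutely continuous part of its spectral measure. If $f$ is bounded away from zero, $X$ can be simulated exactly on $Q_N$ in $O(n\log n)$ operations, preparation included. If $f^{-\alpha}$ is integrable for some $\alpha>0$, the preparation costs $O(n\log^{2d}n)$ and each realization costs $O(n\log^dn)$. Here the constants depend on $X$.
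\end{Prop}

\begin{proof}
Let $a$ be supported in $Q_{2N}$ with $\sum a_k^2=1$, and let $\widehat a(\theta)=\sum a_ke^{-ik\cdot\theta}$. The variance in \eqref{floor} is at least $\int|\widehat a|^2f$, and $\int|\widehat a|^2=(2\pi)^d$. In the first case $\kappa$ is therefore bounded. In the second case, the set $\{f<t\}$ has measure $O(t^\alpha)$, and $|\widehat a|^2\le(2N)^d$. If $t$ is a small multiple of $N^{-d/\alpha}$, this set carries at most half of $\int|\widehat a|^2$. So $t$ is a floor, and $\log\kappa=O(\log n)$.
\end{proof}

The spectral measure may have poles, atoms or any singular part. In particular long memory is allowed.

\section{Exact synthesis of anisotropic fractional Brownian fields}\label{afbf}

Let now $d\ge2$, and let $X$ be a Gaussian field on $\R^d$ with spectral density $f$. It is either given by \eqref{spectral}, which is case (I), or stationary with covariance $\int e^{it\cdot\xi}f(\xi)d\xi$, which is case (S). We simulate it on the grid $\{k/N;k\in Q_N\}$ of the unit cube, by applying Theorem \ref{main} to $X_k=X(k/N)$. From now on, constants may depend on $f$ but not on $N$. For the families $(a_k)$ which occur in \eqref{floor},
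\begin{equation}\label{variance}
\Var\Big(\sum_ka_kX(k/N)\Big)=\int_{\R^d}\Big|\sum_ka_ke^{-ik\cdot\xi/N}\Big|^2f(\xi)\,d\xi.
\end{equation}
We need lower bounds for this integral. The first one uses only a set of directions of positive measure, which may have empty interior.

\begin{Prop}\label{floors}
{\rm(i)} Assume that there are a set $\Theta\subset S^{d-1}$ of positive surface measure and constants $c,\alpha,R>0$ such that
\begin{equation}\label{polynomial}
f(t\theta)\ge c\,t^{-\alpha}\qquad\mbox{for }\theta\in\Theta\mbox{ and }t\ge R.
\end{equation}
Then there is $C>0$ such that $N^{-C}$ is a floor for all $N\ge2$.

{\rm(ii)} If $f\ge f_0>0$ on a translate of $[-\pi N,\pi N]^d$, then $(2\pi N)^df_0$ is a floor.
\end{Prop}

\begin{proof}
(i) We use Ingham's inequality, in the form which follows from \cite{MV}. If the real numbers $x_k$ are at mutual distances at least $\gamma$, then for every interval $I$ of length $|I|\ge4\pi/\gamma$,
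$$\int_I\Big|\sum_ka_ke^{-itx_k}\Big|^2dt\ge\frac{|I|}2\sum_k|a_k|^2.$$
For $u\in\Z^d\smallsetminus\{0\}$, the set of $\theta\in S^{d-1}$ with $|u\cdot\theta|<\epsilon$ has measure at most $C\epsilon$. There are fewer than $(4N)^d$ differences of points of $Q_{2N}$. Hence, if $\gamma$ is a small enough multiple of $N^{-d-1}$, there is a set $\Theta_N\subset\Theta$, of measure at least $|\Theta|/2$, on which the numbers $k\cdot\theta/N$, $k\in Q_{2N}$, are at mutual distances at least $\gamma$.

Let $T=\max(R,4\pi/\gamma)$. We restrict the integral in \eqref{variance} to the points $t\theta$ with $\theta\in\Theta_N$ and $T\le t\le2T$. In polar coordinates this gives the floor
$$\frac{|\Theta|}2\cdot c\,(2T)^{-\alpha}\,T^{d-1}\cdot\frac T2,$$
which is at least $N^{-C}$.

(ii) The integral of $|\sum_ka_ke^{-ik\cdot\xi/N}|^2$ over the translate equals $(2\pi N)^d\sum a_k^2$.
\end{proof}

The second bound gives the cost $O(n\log n)$ when the index stays close to its minimum on a cap which is not too small. We say that $(h,\tau)$ satisfies the {\it cap condition} if $\tau$ is integrable and there are $h_0,\alpha>0$ such that:
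\begin{itemize}
\item $h\ge h_0$ wherever $\tau>0$;
\item for every small $\epsilon>0$, there is a spherical cap of radius $\epsilon^\alpha$ on which $h\le h_0+\epsilon$ and $\tau\ge\epsilon^\alpha$.
\end{itemize}
This holds when $h$ is positive and H\"older continuous and $\tau=1$. In the plane it also holds when $h$ and $\tau$ are step functions with finitely many steps, and then $\tau$ may vanish on some of the arcs. In particular it holds for all the fields simulated in \cite{BR}.

\begin{Th}\label{thafbf}
{\rm(a)} Let $X$ be an anisotropic fractional Brownian field, given by \eqref{spectral} and \eqref{density}, where $h$ and $\tau$ are measurable and $\tau$ is not almost everywhere zero. Then $\{X(k/N);k\in Q_N\}$ can be simulated exactly in $O(n\log^dn)$ operations per realization, after a preparation in $O(n\log^{2d}n)$ operations. The same holds for every field whose spectral density satisfies \eqref{polynomial}.

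{\rm(b)} If $(h,\tau)$ satisfies the cap condition, both costs are $O(n\log n)$. The same holds if $f$ is only bounded above and below by positive multiples of \eqref{density} for large $|\xi|$, and then $h$ may take any positive values.
\end{Th}

\begin{proof}
For $j\ge1$ we have
\begin{equation}\label{sj}
s_j\le C\int_{\R^d}\min(1,|\xi|/N)^{2j}f(\xi)\,d\xi.
\end{equation}

(a) Choose $c>0$ such that $\Theta=\{\tau\ge c\}$ has positive measure. Since $h<1$, \eqref{polynomial} holds with $\alpha=d+2$ and $R=1$. Take $q=1$. Then $s$ is bounded by \eqref{sj}, and Proposition \ref{floors} (i) gives $\log\kappa=O(\log n)$. We conclude by Theorem \ref{main}.

(b) Let $R\ge1$ be such that the two-sided bound on $f$ holds for $|\xi|\ge R$, and take an integer $q>h_0$. The frequencies $|\xi|\le R$ and the term $\E X_0^2$ contribute $O(N^{-2q})$ to $s$. For $|\xi|\ge1$ we have $N^{2-2q}\min(1,|\xi|/N)^2\le\min(1,|\xi|/N)^{2q}$. Hence, by \eqref{sj},
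$$s\le CN^{-2q}+C\int_1^\infty\min(1,t/N)^{2q}\,t^{-2h_0-1}dt\le CN^{-2h_0}.$$

By (a), we may assume that $N$ is large. Let $\epsilon=1/\log N$, let $\theta$ be the centre of the corresponding cap, and let $T=4\pi\sqrt d\,N\epsilon^{-\alpha}$. Every point $\xi$ of $T\theta+[-\pi N,\pi N]^d$ is within $T\epsilon^\alpha/4$ of $T\theta$. So its direction lies in the cap, and $R\le|\xi|\le2T$. Since $N^{2\epsilon}=e^2$, at these points
$$f(\xi)\ge c\,\epsilon^\alpha(2T)^{-2h_0-2\epsilon-d}\ge N^{-2h_0-d}(\log N)^{-C}.$$
By Proposition \ref{floors} (ii), $N^{-2h_0}(\log N)^{-C}$ is a floor. Therefore $\log\kappa=O(\log\log N)$, and both bounds of Theorem \ref{main} are $O(n\log n)$.
\end{proof}

Part (a) also covers the harmonizable operator scaling Gaussian fields of \cite{BMS}, in any dimension, since their spectral densities are bounded below by a power of $|\xi|$ at infinity. Part (b) covers the Mat\'ern fields of any smoothness, for which the order $n\log n$ was known \cite{BCM,BGNS}. It also covers every field whose spectral density is comparable to theirs at infinity, however irregular this density may be.

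\section{Comparison with periodic embeddings}\label{periodic}

One may ask whether a well-chosen circulant embedding would give Theorem \ref{thafbf} as well. We show that it gives neither part. In this section $d=2$, $\tau=1$, and $h$ takes two values $0<h_0<h_1<1$.

\subsection{A necessary condition}

The rectangular increments
$$Z_k=N^2\,\nabla_1\nabla_2X(k/N),\qquad k\in\Z^2,$$
where the differences act on $k$, form a stationary field. A {\it periodic embedding} at resolution $N$ is a zero mean stationary Gaussian field on $\Z^2$, with periods $M_1$ and $M_2$ in the two coordinates, whose restriction to $Q_{N-1}$ has the same law as that of $Z$. Its size is $M_1M_2$.

This definition is deliberately wide, since nothing is imposed on the covariance outside the grid. It covers any representation of $X$ on the grid as the sum of a periodic stationary field, a random function of $k_1$ and a random function of $k_2$. In particular it covers the intrinsic embeddings of \cite{Stein,Gneiting}, where the correction is affine.

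Let $\ell_N(t)=4N^2\sin^2(t/2N)$ and
$$f_N(\xi)=\ell_N(\xi_1)\ell_N(\xi_2)\sum_{j\in\Z^2}f(\xi+2\pi Nj).$$
For $|t|\le\pi N$ we have $4t^2/\pi^2\le\ell_N(t)\le t^2$, and for $\xi\in[-\pi N,\pi N]^2$,
\begin{equation}\label{alias}
f_N(\xi)=\ell_N(\xi_1)\ell_N(\xi_2)\left(f(\xi)+O\left(N^{-2h_0-2}\right)\right),
\end{equation}
with a nonnegative remainder. By periodicity it follows that
\begin{equation}\label{growth}
f_N(\xi)\le C(1+|\xi|)^{2-2h_0}\qquad\mbox{for almost all }\xi\in\R^2.
\end{equation}
Let ${\mathcal B}$ be the space of Schwartz functions on $\R^2$ whose Fourier transform $\int\varphi(\xi)e^{-ix\cdot\xi}d\xi$ is supported in $[-1/2,1/2]^2$. This space is invariant under translations and under multiplication by polynomials.

\begin{Lem}\label{gap}
Let $N\ge4$. If there is a periodic embedding with periods $M_1,M_2$, then there is a positive periodic measure $\nu_N$, carried by the lattice $\frac{2\pi N}{M_1}\Z\times\frac{2\pi N}{M_2}\Z$, such that
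$$\int_{\R^2}\varphi\,d\nu_N=\int_{\R^2}\varphi(\xi)f_N(\xi)\,d\xi\qquad\mbox{for all }\varphi\in{\mathcal B}.$$
\end{Lem}

\begin{proof}
The covariance of $Z$ at lag $u$ is the integral of $e^{iu\cdot\xi/N}$ against $f_N(\xi)d\xi$ over $[-\pi N,\pi N)^2$. The covariance of the periodic field is the same integral against a positive $2\pi N$-periodic measure $\nu_N$ carried by the stated lattice. The two agree for $|u|_\infty\le N-2$. By the Poisson formula, $\sum_j\varphi(\xi+2\pi Nj)$ is a linear combination of the functions $e^{iu\cdot\xi/N}$ with $|u|_\infty\le N/2\le N-2$. The result follows.
\end{proof}

We fix a nonnegative Schwartz function $\varphi_0$ on $\R$, with $\varphi_0\ge1$ on $[-1,1]$, whose Fourier transform is supported in $[-1/20,1/20]$.

\subsection{Lower bounds on the size}

We begin with the anisotropic fields of the numerical study in \cite{BR}. For these fields Theorem \ref{thafbf} gives the cost $O(n\log n)$.

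\begin{Prop}\label{jump}
Let $h$ take one of the values $h_0,h_1$ on $\{|\xi_1|<|\xi_2|\}$ and the other value elsewhere. Then the smallest size of a periodic embedding at resolution $N$, divided by $N^2$, tends to infinity.
\end{Prop}

\begin{proof}
Since $f>0$, two distinct values of $Z$ cannot be almost surely equal. So every periodic embedding has $M_1,M_2\ge N-1$. If the statement fails, there are therefore a constant $A$ and embeddings with $M_1,M_2\le AN$ along a sequence $N\to\infty$.

We zoom in on the line where $h$ jumps. Let $z_N=(\log N,\log N)$. For $x\in\R^2$ we use orthonormal coordinates $(t,t')$, where $t=\pm(x_1-x_2)/\sqrt2$ is positive on the side where $h=h_0$. By \eqref{alias} and \eqref{growth}, the functions $4|z_N|^{2h_0-2}f_N(z_N+x)$ are bounded by $C(1+|x|)^2$ and tend to $\one_{t>0}$ almost everywhere. Put
$$\nu_N'=4|z_N|^{2h_0-2}\,\nu_N(z_N+\cdot).$$
Applying Lemma \ref{gap} to translates of $\varphi_0\otimes\varphi_0$, we see that $\nu_N'$ gives mass at most $C(1+|x|)^2$ to the unit disc centred at $x$. So a subsequence converges, vaguely and on Schwartz functions, to a positive measure $\nu'$ of polynomial growth with
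$$\int\varphi\,d\nu'=\int_{t>0}\varphi(x)\,dx\qquad\mbox{for }\varphi\in{\mathcal B}.$$
The points of the support of $\nu_N'$ are at mutual distances at least $2\pi/A$. The same is then true for $\nu'$, which is thus purely atomic.

Let $\mu$ be the image of $\varphi_0(t')\nu'/\int\varphi_0$ under $x\mapsto t$. It is a purely atomic positive measure on $\R$, of polynomial growth, and
\begin{equation}\label{halfline}
\int\varphi\,d\mu=\int_0^\infty\varphi(t)\,dt
\end{equation}
for every Schwartz function $\varphi$ on $\R$ whose Fourier transform is supported in $[-1/4,1/4]$. Let us show that this is impossible.

For $y\ge30$, let $j=\lfloor y/30\rfloor$ and
$$\varphi(t)=\varphi_0(t+y)\,\sinc^{2j}\Big(\frac{t+y}{10j}\Big),\qquad\mbox{where }\sinc t=\frac{\sin t}t.$$
This function is allowed in \eqref{halfline}, since $1/20+1/5=1/4$. It is nonnegative, it is at least $1/2$ on $[-y-1,-y+1]$, and it is at most $9^{-j}\varphi_0(t+y)$ for $t\ge0$. Hence $\mu([-y-1,-y+1])\le C9^{-j}$, so $\mu$ decays exponentially at $-\infty$.

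Let $\rho=\mu-\one_{t>0}\,dt$. The function $\Phi(z)=\int e^{izt}d\rho(t)$ is holomorphic in a strip $0<\Im z<c$. Its boundary value on $\R$, in the sense of distributions, is the Fourier transform of $\rho$. By \eqref{halfline} this boundary value vanishes on $(-1/4,1/4)$. A holomorphic function in a strip whose boundary value vanishes on an interval is identically zero \cite[Section 3.1]{Hormander}. Thus $\Phi=0$ and $\rho=0$, which contradicts the fact that $\mu$ is purely atomic.
\end{proof}

For other indices the loss is a power of $n$, whereas Theorem \ref{thafbf} gives $O(n\log^2n)$ operations per realization.

\begin{Prop}\label{power}
Let $\Delta=h_1-h_0$. There is an anisotropic index with values in $\{h_0,h_1\}$ such that, for infinitely many $N$, every periodic embedding at resolution $N$ has size at least $n^{1+\Delta/12}$.
\end{Prop}

\begin{proof}
For $j\ge1$ let $N_j=2^{4^j}$ and $\alpha_j=N_j^{-1/2-\Delta/6}$. Let $h=h_0$ on the union of the thin sectors
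$${\mathcal S}_j=\{\xi;\ \alpha_j/2\le\xi_2/\xi_1\le\alpha_j\},$$
and $h=h_1$ elsewhere. Fix a large $j$ and put $N=N_j$, $R=N^{1/2}$ and $y=\alpha_jR=N^{-\Delta/6}$. The function
$$\varphi(\xi)=\xi_2(\xi_2-3y)\,\varphi_0(\xi_1-R)\,\varphi_0(\xi_2)$$
belongs to ${\mathcal B}$. We claim that $\int\varphi f_N<0$.

Let ${\mathcal D}$ be the square defined by $|\xi_1-R|\le R^{1/2}$ and $|\xi_2|\le R^{1/2}$. By \eqref{growth} and the rapid decay of $\varphi_0$, the complement of ${\mathcal D}$ contributes $O(R^{-2})$ to the integral. On ${\mathcal D}$ we have $|\xi_2/\xi_1|\le2R^{-1/2}=2/N_{j-1}<\alpha_{j-1}/2$, so ${\mathcal D}$ does not meet ${\mathcal S}_i$ for $i<j$. On ${\mathcal D}\cap{\mathcal S}_i$ with $i\ge j$ we have $0\le\xi_2\le2y$, so $\varphi\le0$. Thus $h=h_1$ at all the points of ${\mathcal D}$ where $\varphi>0$. Since $N^{-2h_0-2}\le R^{-2h_1-2}$, \eqref{alias} gives $f_N(\xi)\le C\xi_2^2R^{-2h_1}$ at these points. So the positive part of $\varphi f_N$ has integral at most $CR^{-2h_1}$.

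On the other hand, the set ${\mathcal S}_j\cap\{|\xi_1-R|\le1\}$ has area $y$. On this set $y/4\le\xi_2\le2y$, so that $\varphi\le-y^2/4$ and $f_N\ge cy^2R^{-2h_0}$. Therefore
$$\int\varphi f_N\le CR^{-2h_1}-cy^5R^{-2h_0}=R^{-2h_1}\left(C-cN^{\Delta/6}\right)<0.$$

Consider now a periodic embedding. By Lemma \ref{gap}, $\varphi$ is negative at some point of the lattice which carries $\nu_N$. At this point $0<\xi_2<3y$, which forces $2\pi N/M_2<3y$. So $M_2>2N^{1+\Delta/6}$. As in the previous proof $M_1\ge N-1$, and we obtain $M_1M_2\ge N^{2+\Delta/6}=n^{1+\Delta/12}$.
\end{proof}

Both obstructions come from the requirement that the Fourier coefficients be independent, which confines a positive spectral measure to a lattice. In \eqref{algo}, neighbouring coefficients are correlated through the blocks $R_S$, and Lemma \ref{gap} no longer applies.

\end{document}
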